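# The $p$-adic $L$-packets of $U(1,1)(\mathbb Q_p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be any prime and $E$ a quadratic extension of $\mathbb Q_p$, ramified or not. We construct the $p$-adic local Langlands correspondence for the quasi-split unitary group $U(1,1)(\mathbb Q_p)$ attached to $E$. The members of a packet are indexed by the characters of a centralizer which are non-trivial on the centre. This indexing differs from the classical one by a character determined by the order of the Hodge–Tate weights.

---

Through the work of P. Colmez [Co1], V. Paškūnas [Pa] and their joint work with G. Dospinescu [CDP], the irreducible non-ordinary admissible unitary Banach representations of $GL_2(\mathbb Q_p)$ are classified by the irreducible two-dimensional representations of the Galois group of $\mathbb Q_p$. D. Ban and M. Strauch [BS] deduced a classification for $SL_2(\mathbb Q_p)$, and observed that the packets do not always have the size predicted by the classical theory. For the non-split group $U(1,1)(\mathbb Q_p)$, K. Kozioł [Ko] constructed a semisimple correspondence modulo $p$ when $E$ is unramified and $p$ is odd. To our knowledge, no correspondence for Banach representations has been given for this group.

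Such a correspondence requires three things:

1. a bijection between packets and Galois parameters $\varphi$;
2. an indexing of each packet by characters of the centralizer $S_\varphi$ of its parameter;
3. a comparison, through the locally algebraic vectors, with the packets of J. Rogawski [Ro] and their indexing.

This text carries out all three.

For (1), we pass from $U(1,1)$ to a subgroup of index two of $GL_2(\mathbb Q_p)$. This is the method of Y. Flicker [Fl] for smooth representations, in the explicit form found in [Bl, §§1 and 3]. The Clifford theory of Banach representations is that of [BS]. Paragraphs 2 and 3 then deduce the bijection formally from [CDP].

Point (2) needs another argument, because the classical indexing uses Whittaker models of smooth representations, and most Banach representations have no locally algebraic vector. In paragraph 4, we make $S_\varphi$ act on the sum of the members of the packet, using Colmez's description of the restriction to the mirabolic group. The characters which occur are those which are *non-trivial* on $-1$. For the classical packets of the same group, they are those which are trivial on $-1$.

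Paragraph 5 compares the two indexings. An endoscopic parameter is given by two Galois characters, and each of them labels one member of the packet. When they are de Rham of distinct weights, the generic member of the classical packet lies in the Banach representation labelled by the character of larger weight. This resembles the rule which separates the holomorphic and antiholomorphic discrete series of the real group $U(1,1)$.

The main results are Theorems 3.3, 4.1 and 5.1. Paragraph 6 gives the supersingular packets modulo $p$, including the ramified case. The last paragraph contains a residue computation, modelled on Colmez's Kirillov theory [Co1, ch. VI], which is used in paragraph 5. The base field is $\mathbb Q_p$ throughout, as it is in [CDP].

## 1. Notation

**1.1.** Let $C$ be the completion of an algebraic closure $\overline{\mathbb Q}_p$ of $\mathbb Q_p$. For a finite extension $F\subset\overline{\mathbb Q}_p$, put $\Gamma_F=\mathrm{Gal}(\overline{\mathbb Q}_p/F)$, and put $\Gamma=\Gamma_{\mathbb Q_p}$. Let $\varepsilon$ be the cyclotomic character and $H\subset\Gamma$ its kernel. We fix a homomorphism $\psi:\mathbb Q_p\to\overline{\mathbb Q}_p^\times$ with kernel $\mathbb Z_p$.

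Let $E\subset\overline{\mathbb Q}_p$ be quadratic over $\mathbb Q_p$. We write $x\mapsto\bar x$ for its conjugation, $N$ for its norm, $E^1$ for the kernel of $N$, and $\eta$ for the associated quadratic character. We fix $s\in\Gamma\setminus\Gamma_E$.

Coefficients lie in a finite extension $L\subset\overline{\mathbb Q}_p$ of $E$, which we enlarge when needed. "Irreducible" means absolutely (and topologically) irreducible. Unless it is called smooth or algebraic, a character is continuous with values in $\mathcal O_L^\times$.

Characters of $F^\times$ and of $\Gamma_F$ are identified by class field theory, with uniformizers corresponding to geometric Frobenius elements. For a character $\kappa$ of $E^\times$, put $\bar\kappa(x)=\kappa(\bar x)$ and $\omega=\kappa|_{\mathbb Q_p^\times}$. Then
$$\bar\kappa(\gamma)=\kappa(s\gamma s^{-1})\quad(\gamma\in\Gamma_E),\qquad \omega|_{\Gamma_E}=\kappa\bar\kappa,\qquad \omega(s)=\kappa(s^2).\tag{1.1}$$

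Every character of $E^1$ extends to $E^\times$, since $E^1\mathbb Q_p^\times$ is open of finite index and $E^1\cap\mathbb Q_p^\times=\{\pm1\}$. Two extensions differ by $\lambda\circ N$ for a character $\lambda$ of $\mathbb Q_p^\times$.

The *weights* of a Hodge–Tate $L$-representation $r$ of $\Gamma$ or $\Gamma_E$ are the integers $k_j$ such that $C\otimes_Lr\simeq\bigoplus_jC(k_j)$ as semilinear representations of $\Gamma_L$. Thus $\varepsilon$ has weight $1$.

**1.2.** Put $M=GL_2(\mathbb Q_p)$ and $M^+=\ker(\eta\circ\det)$. Let $P\subset M$ be the mirabolic group, generated by the matrices
$$n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad d(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix}.$$

We realize $G=U(1,1)(\mathbb Q_p)$ as the isometry group of the skew-hermitian form with matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$:
$$G=\{g\in GL_2(E):\ \bar g=(\det g)^{-1}g\}.$$
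Its centre is $E^1$, it contains $SL_2(\mathbb Q_p)$, and it is normalized by $M$.

If $g\in G$, Hilbert's Theorem 90 gives $\det g=\bar z/z$ for some $z\in E^\times$, and then $zg\in M$. Hence
$$G=\{z^{-1}h:\ z\in E^\times,\ h\in M^+,\ \det h=Nz\},\tag{1.2}$$
where the pair $(z,h)$ is unique up to a common factor in $\mathbb Q_p^\times$.

Let $\Pi$ be a representation of $M$ or $M^+$ with central character $\omega=\kappa|_{\mathbb Q_p^\times}$. We define a representation $\Pi_\kappa$ of $G$ on the same space by
$$\Pi_\kappa(z^{-1}h)=\kappa(z)^{-1}\Pi(h).$$

A *Banach representation* is always admissible and unitary. These representations form an abelian category [ST], and the irreducible ones satisfy Schur's lemma [DS]. An irreducible Banach representation of $M$ or $G$ is *ordinary* if it is a subquotient of the continuous parabolic induction of a character of the diagonal torus.

**1.3.** Put $\widetilde B^+=W(\mathcal O_{C^\flat})[1/p]$ and $\widetilde B=W(C^\flat)[1/p]$. Let $\mathrm{Fr}$ be their Frobenius and $\theta:\widetilde B^+\to C$ Fontaine's map. For $x\in\mathbb Q_p$, let $[x]$ be the Teichmüller lift of $(\psi(x/p^n))_{n\ge0}$. Then
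$$[x+y]=[x][y],\qquad\theta[x]=\psi(x),\qquad \mathrm{Fr}[x]=[px],\qquad\gamma[x]=[\varepsilon(\gamma)x].$$

For an $L$-representation $V$ of $\Gamma$, put
$$\mathcal K(V)=(\widetilde B\otimes_{\mathbb Q_p}V)^H\big/(\widetilde B^+\otimes_{\mathbb Q_p}V)^H,$$
with the $p$-adic topology defined by a $\Gamma$-stable lattice of $V$. The group $P$ acts on $\mathcal K(V)$ as follows:

- $n(x)$ is multiplication by $[x]$;
- $d(p)$ is $\mathrm{Fr}\otimes1$;
- for $t\in\mathbb Z_p^\times$, $d(t)$ is the diagonal action of any $\gamma\in\Gamma$ with $\varepsilon(\gamma)=t$.

We use four results on $M$.

**(C1)** There is a bijection $V\mapsto\Pi(V)$ from the irreducible two-dimensional representations of $\Gamma$ to the irreducible non-ordinary Banach representations of $M$ [CDP].

**(C2)** The central character of $\Pi(V)$ is $\varepsilon^{-1}\det V$, and $\Pi(V\otimes\lambda)\simeq\Pi(V)\otimes(\lambda\circ\det)$ [Co1], [CDP].

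**(C3)** There is a $P$-equivariant topological isomorphism $\mathcal K(V)\simeq\Pi(V)$, and every continuous $P$-endomorphism of $\Pi(V)$ is scalar [Co1, ch. II], [Co2], [CD, ch. III].

**(C4)** The space $\Pi(V)^{\rm alg}$ of locally algebraic vectors is non-zero if and only if $V$ is de Rham with distinct weights $a<b$. In that case
$$\Pi(V)^{\rm alg}\simeq\sigma(V)\otimes W_{a,b},\qquad W_{a,b}=\mathrm{Sym}^{b-a-1}\otimes{\det}^a.$$
Here $\sigma(V)$ is the smooth representation with Langlands parameter $\mathrm{WD}(V)\otimes|\cdot|^{-1/2}$, except that a character is replaced by the principal series of length two of which it is the quotient [Co1], [CDP].

## 2. The packets of $U(1,1)(\mathbb Q_p)$.

A *packet* is an orbit of $M$, acting by conjugation, on the classes of irreducible non-ordinary Banach representations of $G$. This is the analogue of the classical definition [Ro, §11.1].

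Fix a character $\delta$ of $E^1$ and an extension $\kappa$ of $\delta$ to $E^\times$, and put $\omega=\kappa|_{\mathbb Q_p^\times}$.

**Proposition.** *Let $\Pi$ run through the irreducible Banach representations of $M$ with central character $\omega$.*

*(i) If $\Pi\not\simeq\Pi\otimes(\eta\circ\det)$, then $\Pi_\kappa$ is irreducible. Otherwise, it is the sum of two non-isomorphic irreducible representations, exchanged by $M\setminus M^+$.*

*(ii) Every irreducible Banach representation $\pi$ of $G$ with central character $\delta$ occurs in some $\Pi_\kappa$, and $\Pi$ is unique up to twist by $\eta\circ\det$.*

*(iii) In (ii), $\pi$ is ordinary if and only if $\Pi$ is ordinary.*

The proof occupies the next three subsections.

**2.1.** The functor $X\mapsto X_\kappa$ is an equivalence from the Banach representations of $M^+$ with central character $\omega$ to those of $G$ with central character $\delta$.

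Its inverse sends $\pi$ to $h\mapsto\kappa(z)\pi(z^{-1}h)$, where $Nz=\det h$. This does not depend on $z$, because $\kappa|_{E^1}=\delta$. It is continuous because $N$ is open. In both groups, the product of the centre with $SL_2(\mathbb Q_p)$ is open. So admissibility on either side is admissibility under $SL_2(\mathbb Q_p)$.

**2.2.** Fix $g_0\in M\setminus M^+$. For two representations $\Pi,\Pi'$ of $M$, we have
$$\mathrm{Hom}_{M^+}(\Pi,\Pi')=\mathrm{Hom}_M(\Pi,\Pi')\oplus\mathrm{Hom}_M\big(\Pi,\Pi'\otimes(\eta\circ\det)\big).\tag{2.1}$$

Suppose that $X$ is a non-zero proper closed $M^+$-stable subspace of $\Pi$. The subspaces $X\cap g_0X$ and $X+g_0X$ are closed and $M$-stable, so $\Pi=X\oplus g_0X$. The same argument applies to every non-zero closed subrepresentation of $X$, so $X$ is irreducible. By (2.1) and Schur's lemma, $\mathrm{End}_{M^+}(\Pi)$ then has dimension exactly two. Hence $X\not\simeq g_0X$ and $\Pi\simeq\Pi\otimes(\eta\circ\det)$.

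Conversely, an isomorphism $\Pi\simeq\Pi\otimes(\eta\circ\det)$ is a non-scalar $M^+$-endomorphism. This proves (i).

Now let $X$ be an irreducible representation of $M^+$. Its induction to $M$ has length at most two over every coefficient field, so it contains an irreducible $\Pi$. By Frobenius reciprocity and (i), $X$ is a summand of $\Pi|_{M^+}$. The uniqueness in (ii) follows from (2.1).

**2.3.** Let $B\subset M$ be the upper triangular subgroup, and let $\alpha$ be a character of its diagonal torus equal to $\omega$ on the centre. Since $M=BM^+$, the representation $(\mathrm{Ind}_B^M\alpha)_\kappa$ is the representation of $G$ induced from $\alpha_\kappa$. Every character of the diagonal torus of $G$ which extends $\delta$ has the form $\alpha_\kappa$.

The representation $\mathrm{Ind}_B^M\alpha$ has length at most two, because its reduction does [BL]. Thus the ordinary representations of $G$ with central character $\delta$ are exactly the constituents of the $\Pi_\kappa$ with $\Pi$ ordinary. Twisting preserves ordinarity, so (iii) follows from (ii). $\square$

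## 3. The parameters and the correspondence.

**3.1.** The $C$-group of $U(1,1)$ in the sense of [BG] is
$$\mathcal C=(GL_2\times\mathbb G_m)\rtimes\{1,c\},\qquad c\,(g,\nu)\,c^{-1}=(\nu(\det g)^{-1}g,\ \nu).$$
A *parameter* is a continuous homomorphism $\varphi:\Gamma\to\mathcal C(L)$ of the form
$$\varphi(\gamma)=(r(\gamma),\varepsilon(\gamma))\quad(\gamma\in\Gamma_E),\qquad\varphi(s)=(A,\varepsilon(s))\,c.$$
Equivalently, it is a pair $(r,A)$, consisting of a two-dimensional representation of $\Gamma_E$ and an invertible matrix, such that
$$r(s\gamma s^{-1})=\frac{\varepsilon(\gamma)}{\det r(\gamma)}\,A\,r(\gamma)A^{-1},\qquad r(s^2)=\frac{\varepsilon(s)}{\det A}\,A^2.\tag{3.1}$$
We call $r$ the *base change* of $\varphi$.

Parameters are taken up to conjugation by $GL_2(\overline{\mathbb Q}_p)$, which is given by
$$g\cdot(r,A)=\big(grg^{-1},\ (\det g)\,gAg^{-1}\big).\tag{3.2}$$
In particular, multiplying $A$ by a scalar does not change the class of $\varphi$. We write $S_\varphi$ for the stabilizer of $\varphi$. The parameter is *elliptic* if $r(\Gamma_E)$ and $A$ have no common eigenvector.

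Taking determinants in (3.1) and using (1.1), we find that the character $\varepsilon^{-1}\det r$ of $E^\times$ is trivial on $\mathbb Q_p^\times$. It is therefore $x\mapsto\delta_\varphi(x/\bar x)$ for a unique character $\delta_\varphi$ of $E^1$.

**3.2.** Let $\delta,\kappa,\omega$ be as in paragraph 2. For a two-dimensional representation $V$ of $\Gamma$ with determinant $\varepsilon\omega$, put
$$\varphi(V,\kappa)=\big(V|_{\Gamma_E}\otimes\bar\kappa^{-1},\ V(s)\big).$$

**Lemma.** *(i) The map $V\mapsto\varphi(V,\kappa)$ induces a bijection from the classes of such $V$, modulo twist by $\eta$, to the classes of parameters $\varphi$ with $\delta_\varphi=\delta$. The parameter is elliptic if and only if $V$ is irreducible.*

*(ii) Let $V$ be irreducible and $\varphi=\varphi(V,\kappa)$. If $V\not\simeq V\otimes\eta$, then $r$ is irreducible and $S_\varphi=\{\pm1\}$. Otherwise, $r=r_1\oplus r_2$ with $r_1\ne r_2$, and $S_\varphi=\{\pm1\}^2$ acts by a sign on each summand.*

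*Proof.* (i) For $r=V|_{\Gamma_E}\otimes\bar\kappa^{-1}$, formula (1.1) gives $\det r=\varepsilon\kappa/\bar\kappa$. Both sides of the first relation of (3.1) are then $V(s\gamma s^{-1})\kappa(\gamma)^{-1}$. Both sides of the second are $V(s^2)\omega(s)^{-1}$. So $\varphi(V,\kappa)$ is a parameter, with $\delta_\varphi=\delta$.

Conversely, let $(r,A)$ satisfy $\delta_\varphi=\delta$. Rescale $A$ so that $\det A=\varepsilon(s)\omega(s)$. Put $V=r\otimes\bar\kappa$ on $\Gamma_E$ and $V(s)=A$. The relations (3.1) become
$$V(s\gamma s^{-1})=A\,V(\gamma)A^{-1},\qquad V(s^2)=A^2.$$
So $V$ is a representation of $\Gamma$, and its determinant is $\varepsilon\omega$.

Finally, suppose that $g\cdot\varphi(V,\kappa)=\varphi(V',\kappa)$. Comparing the determinants of $V(s)$ and $V'(s)$ in (3.2) gives $\det g=\pm1$. The equality of parameters is then equivalent to
$$\det g=1\ \text{ and }\ gVg^{-1}=V',\qquad\text{or}\qquad\det g=-1\ \text{ and }\ gVg^{-1}=V'\otimes\eta.\tag{3.3}$$
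An intertwining matrix can be rescaled to have any determinant. This proves the bijection. The assertion on ellipticity is immediate.

(ii) Apply (3.3) with $V'=V$. The elements of determinant $1$ are $\pm1$. If $V\not\simeq V\otimes\eta$, there are no others, and $r$ is irreducible by Clifford theory.

Otherwise, normalize an isomorphism $g:V\to V\otimes\eta$ by $g^2=1$. It is not scalar, so $\det g=-1$ and $S_\varphi=\{\pm1,\pm g\}$. The two eigenlines of $g$ are $\Gamma_E$-stable. They are non-isomorphic because $\mathrm{End}_{\Gamma_E}(V)$ has dimension two. $\square$

In the second case of (ii), we call $\varphi$ *endoscopic*. We write $e_i$ for the character by which $S_\varphi$ acts on $r_i$.

**3.3. Theorem.** *There is a unique bijection $\varphi\mapsto\mathcal P_\varphi$ from the classes of elliptic parameters to the packets of $G$ such that, for all $V$ and $\kappa$ as above, $\mathcal P_{\varphi(V,\kappa)}$ is the set of constituents of $\Pi(V)_\kappa$. It has the following properties.*

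*(i) The packet $\mathcal P_\varphi$ has two members if $\varphi$ is endoscopic, and one otherwise.*

*(ii) Its members have central character $\delta_\varphi$.*

*(iii) It is determined by the base change $r$.*

*(iv) Twisting it by $\alpha\circ\det$, where $\alpha$ is a character of $E^1$, twists $r$ by $\tilde\alpha:x\mapsto\alpha(x/\bar x)$.*

*Proof.* Fix $\delta$ and $\kappa$. By (C1), (C2) and the proposition of paragraph 2, the packets with central character $\delta$ correspond bijectively to the irreducible $V$ of determinant $\varepsilon\omega$, modulo twist by $\eta$. By Lemma 3.2, so do the elliptic parameters with $\delta_\varphi=\delta$.

Replace $\kappa$ by $\kappa'=\kappa\cdot(\lambda\circ N)$. If $\varphi(V,\kappa)=(r,A)$, then $\varphi(V\otimes\lambda,\kappa')=(r,\lambda(s)A)$, which lies in the same class. Also $\Pi(V\otimes\lambda)_{\kappa'}\simeq\Pi(V)_\kappa$ by (C2). So the bijection is independent of $\kappa$.

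Assertions (i) and (ii) follow from the construction. For (iii), $r$ determines $\delta$, and the induction of $r\otimes\bar\kappa$ to $\Gamma$ is $V\oplus(V\otimes\eta)$. For (iv), we have $\det(z^{-1}h)=\bar z/z$, and hence $\Pi_\kappa\otimes(\alpha\circ\det)=\Pi_{\kappa\tilde\alpha}$. $\square$

## 4. The endoscopic packets and the characters of $S_\varphi$.

**4.1. Theorem.** *Let $\varphi=\varphi(V,\kappa)$ be elliptic. The group $S_\varphi$ acts on $\Pi(V)_\kappa$, commuting with $G$, in such a way that:*

*(i) the eigenspaces $\pi(\varphi,e)$, for the characters $e$ of $S_\varphi$ with $e(-1)=-1$, are the distinct members of $\mathcal P_\varphi$, and the other eigenspaces are zero;*

*(ii) the class of $\pi(\varphi,e)$ depends only on $\psi$ and on the conjugacy class of $(\varphi,e)$.*

We let $\pm1$ act by $\pm1$. This settles the case where $\varphi$ is not endoscopic. For the rest of the paragraph, $\varphi$ is endoscopic.

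**4.2. Construction.** Choose a non-zero $u\in W(\mathbb F_{p^2})$ with $\mathrm{Fr}(u)=\eta(p)u$. It is unique up to $\mathbb Q_p^\times$, and $u^2\in\mathbb Q_p^\times$. We regard $u$ both as an element of $\widetilde B^+$ and, through $\theta$, as an element of $L$.

For $g\in S_\varphi\setminus\{\pm1\}$, define an operator on $\widetilde B\otimes_{\mathbb Q_p}V$ by
$$J_g=u\otimes u^{-1}g.$$
It is independent of $u$, and it satisfies $J_g^2=1$ and $J_{-g}=-J_g$.

The group $\Gamma$ acts on $u\in\widetilde B^+$ through the unramified character $\nu$ with $\nu(p)=\eta(p)$. Class field theory gives
$$\eta(\gamma)=\nu(\gamma)\,\eta(\varepsilon(\gamma)),$$
where the last factor is the value of $\eta$ at $\varepsilon(\gamma)\in\mathbb Z_p^\times$. By (3.3), $V(\gamma)gV(\gamma)^{-1}=\eta(\gamma)g$. Therefore
$$\gamma J_g\gamma^{-1}=\eta(\varepsilon(\gamma))J_g,\qquad \mathrm{Fr}\,J_g\,\mathrm{Fr}^{-1}=\eta(p)J_g,\qquad[x]J_g=J_g[x].$$

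In particular, $J_g$ commutes with $H$. It also preserves $\widetilde B^+\otimes V$. So it induces a continuous involution of $\mathcal K(V)$, and
$$hJ_g=\eta(\det h)\,J_gh\qquad(h\in P).\tag{4.1}$$
We transport $J_g$ to $\Pi(V)$ by the isomorphism of (C3). That isomorphism is unique up to a scalar, so the transported operator is well defined.

**Lemma.** *Relation (4.1) holds for every $h\in M$.*

*Proof.* Since $V\simeq V\otimes\eta$, (C2) gives an automorphism $I$ of the space $\Pi(V)$ with $hI=\eta(\det h)Ih$ for all $h\in M$. By (4.1), $I^{-1}J_g$ commutes with $P$. It is therefore scalar by (C3). $\square$

Thus $g\mapsto J_g$ defines an action of $S_\varphi$ which commutes with $M^+$, and hence with $G$. The involution $J_g$ is not scalar, so its two eigenspaces are the two members of $\mathcal P_\varphi$. They are the eigenspaces of $S_\varphi$ for $e_1$ and $e_2$. This proves (i).

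**4.3. Independence of the choices.** The construction is compatible with isomorphisms of $V$. By 3.2 and 3.3, it remains to compare $(V,\kappa)$ with $(V\otimes\lambda,\kappa\cdot(\lambda\circ N))$, the case $\lambda=\eta$ included. These two pairs have the same base change and the same group $S_\varphi$.

By Lang's theorem, there is a unit $u_\lambda\in W(\overline{\mathbb F}_p)\otimes_{\mathbb Z_p}\mathcal O_L$ with $\mathrm{Fr}(u_\lambda)=\lambda(p)u_\lambda$. The group $H$ acts on $u_\lambda$ by $\lambda^{-1}$. So multiplication by $u_\lambda$ is a $P$-isomorphism
$$\mathcal K(V)\otimes(\lambda\circ\det)\longrightarrow\mathcal K(V\otimes\lambda).$$
It commutes with the operators $J_g$.

By (C3), this map is a scalar multiple of the $M$-isomorphism of (C2). It therefore identifies the two representations of $G$ together with their actions of $S_\varphi$. This proves (ii). $\square$

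*Remark.* The construction makes sense for the character $x\mapsto\psi(tx)$, where $t\in\mathbb Q_p^\times$. The element $[x]$ is replaced by $[tx]$, and $J_g$ by its conjugate under $d(t)$, which is $\eta(t)J_g$. So the two labels are exchanged exactly when $t$ is not a norm. This is also how the classical labels depend on the Whittaker datum.

## 5. Locally algebraic vectors.

A smooth representation of $G$ is *$\psi$-generic* if, over $\overline{\mathbb Q}_p$, it has a non-zero linear form $\ell$ with $\ell(n(x)v)=\psi(x)\ell(v)$. In a classical packet with two members, exactly one is $\psi$-generic. Its classical label is the trivial character, and that of the other member is $e_1e_2$.

We regard $W_{a,b}$ as a representation of $G$ through the inclusion $G\subset GL_2(L)$.

**5.1. Theorem.** *Let $\varphi$ be an elliptic parameter with base change $r$.*

*(i) A member of $\mathcal P_\varphi$ has non-zero locally algebraic vectors if and only if $r$ is de Rham with distinct weights.*

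*(ii) Suppose that $r$ is de Rham with weights $a<b$. Then*
$$\bigoplus_{\pi\in\mathcal P_\varphi}\pi^{\rm alg}\simeq\Sigma\otimes W_{a,b},$$
*where $\Sigma$ is the sum of the members of the classical packet whose stable base change has parameter $\mathrm{WD}(r)\otimes|\cdot|_E^{-1/2}$. As in (C4), a character is to be replaced by a principal series of length two.*

*(iii) Suppose moreover that $\varphi$ is endoscopic. Then $\pi(\varphi,e_i)^{\rm alg}\simeq\sigma_i\otimes W_{a,b}$, where $\sigma_1,\sigma_2$ are the two members of the classical packet, and*
$$\sigma_i\ \text{is }\psi\text{-generic}\iff r_i\ \text{has the larger weight }b.$$

Write $e_+$ for the character $e_i$ attached to the summand of larger weight. Assertion (iii) says that the classical label of $\pi(\varphi,e)^{\rm alg}$ is $e\,e_+$.

When $\varphi$ is not endoscopic, the single member of $\mathcal P_\varphi$ contains the whole classical packet, even if that packet has two members.

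**5.2.** We prove (i) and (ii).

Each of the two conditions of (i) implies that $\delta_\varphi(t)=t^k$ near $1$, for some integer $k$. For the first condition, this follows from the action of the centre. For the second, the character $\varepsilon^{-1}\det r$ is Hodge–Tate, hence locally algebraic [Se, ch. III, appendix], and it is trivial on $\mathbb Q_p^\times$.

We may therefore choose $\kappa(z)=z^k\kappa_0(z)$ with $\kappa_0$ smooth. Then $\bar\kappa$ is de Rham of weight $0$. Write $\varphi=\varphi(V,\kappa)$. Since $V|_{\Gamma_E}=r\otimes\bar\kappa$, the representation $V$ is de Rham if and only if $r$ is, and they have the same weights.

The central characters are locally algebraic. So a vector of $\Pi(V)$ is locally algebraic for $G$, for $SL_2(\mathbb Q_p)$ and for $M$ simultaneously. The members of the packet are permuted transitively by $M$. Hence (i) follows from (C4).

Comparing central characters gives $k=a+b-1$, which is the degree of homogeneity of $W_{a,b}$. Thus $z^{-k}W_{a,b}(h)=W_{a,b}(z^{-1}h)$, and
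$$\big(\Pi(V)_\kappa\big)^{\rm alg}\simeq\sigma(V)_{\kappa_0}\otimes W_{a,b}.$$

For an irreducible smooth representation $\sigma$ of $M$ with central character $\kappa_0|_{\mathbb Q_p^\times}$, the constituents of $\sigma_{\kappa_0}$ form a classical packet. Its stable base change is the base change of $\sigma$ to $E$, twisted by $\bar\kappa_0^{-1}$ ([Fl], [Ro, §§11.1 and 11.4]). Since $\mathrm{WD}(\bar\kappa)=\bar\kappa_0$, this gives (ii).

**5.3.** We prove (iii).

We have $\sigma(V)\simeq\sigma(V)\otimes(\eta\circ\det)$, which excludes the principal series of length two. So $\sigma(V)$ is irreducible and generic. The decomposition of $\Pi(V)$ under $S_\varphi$ induces a decomposition $\sigma(V)=\sigma_1\oplus\sigma_2$ under $M^+$. The two summands are exchanged by $M\setminus M^+$, so they are the two members of the classical packet.

Let $\sigma_i$ be the $\psi$-generic one, with Whittaker form $\ell$. It suffices to show that $r_i$ has weight $b$.

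Choose $v_0\in\sigma_i$ with $\ell(v_0)\neq0$. Choose $m\ge2$ such that $v_0$ is fixed by $d(t)$ for all $t\in1+p^m\mathbb Z_p$. Enlarge $L$ so that it contains $\psi(p^{-m})$, and put
$$v_1=\int_{p^{-m}\mathbb Z_p}\psi(-x)\,n(x)v_0\,dx.$$
This is a finite sum, and $\ell(v_1)\ne0$. The vector $v_1$ is still fixed by these $d(t)$, because $\psi(tx)=\psi(x)$ on $p^{-m}\mathbb Z_p$.

Let $w$ be a highest weight vector of $W_{a,b}$, so that $n(x)w=w$ and $d(t)w=t^{b-1}w$. The vector $v=v_1\otimes w$ is a non-zero element of $\pi(\varphi,e_i)\subset\mathcal K(V)$. It satisfies
$$n(x)v=\psi(x)v\quad(x\in p^{-m}\mathbb Z_p),\qquad d(t)v=t^{b-1}v\quad(t\in1+p^m\mathbb Z_p).$$

Let $g\in S_\varphi$ act by $1$ on $r_i$ and by $-1$ on the other summand. Then $J_gv=v$. Lemma 7.3 attaches to $v$ a non-zero element $\vartheta(v)\in C\otimes_LV$. The group $\Gamma_L$ acts on it by $\varepsilon^b$, and it is fixed by $u\otimes u^{-1}g$.

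On $C\otimes_LV$, the operator $u\otimes u^{-1}g$ equals $1\otimes g$. Hence $\vartheta(v)$ lies in the line $C\otimes_L(r_i\otimes\bar\kappa)$. By Tate's theorem, $C(j)^{\Gamma_L}=0$ for $j\ne0$. So this line is $C(b)$, and $r_i$ has weight $b$. $\square$

## 6. The supersingular packets modulo $p$.

In this paragraph, $p$ is odd and the coefficient field is $\overline{\mathbb F}_p$. Representations of $M$ and $G$ are smooth and admissible. An irreducible one is *supersingular* if it is not a subquotient of a principal series. Packets and parameters are defined as before.

**Proposition.** *The supersingular packets of $G$ correspond bijectively to the classes of elliptic parameters modulo $p$, with properties (i)–(iv) of Theorem 3.3.*

*(i) If $E$ is unramified, every supersingular packet has two members.*

*(ii) If $E$ is ramified, exactly one supersingular packet has two members, and all the others have one.*

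The supersingular packets in the unramified case are due to Kozioł [Ko].

*Proof.* C. Breuil's classification [Br] gives the analogues of (C1) and (C2) for supersingular representations. Since $p\ne2$, the arguments of paragraphs 2 and 3 apply without change. It remains to find the irreducible $V$ with $V\simeq V\otimes\eta$.

Every irreducible $V$ is induced from a character $\chi$ of $F^\times$, where $F$ is the unramified quadratic extension of $\mathbb Q_p$. This proves (i).

Let $E$ be ramified, and let $\chi'$ be the conjugate of $\chi$. Then $V\simeq V\otimes\eta$ if and only if $\chi'/\chi=\eta\circ N_{F/\mathbb Q_p}$. This equation has solutions, and it determines $\chi$ up to a character factoring through the norm. So these $V$ form a single class under twisting. Each of them is isomorphic to all its quadratic twists, and is therefore determined by its determinant.

The determinants which occur form one class modulo squares. That is, they are the characters of $\mathbb Q_p^\times$ with one given value at $-1$. Now $E^1$ is the product of $\{\pm1\}$ and a pro-$p$ group, so there are exactly two characters $\delta$, distinguished by $\delta(-1)=\omega(-1)$. Exactly one of them allows a $V$ of this kind with determinant $\varepsilon\omega$, and that $V$ is unique. $\square$

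## 7. Eigenvectors of the mirabolic group and Hodge–Tate weights.

This paragraph proves the lemma used in 5.3. It holds for representations of any dimension and does not use (C1)–(C4).

**7.1. Data and aim.** Let $V$ be an $L$-representation of $\Gamma$, and let $m\ge2$ and $j$ be integers. Put $\zeta=\psi(p^{-m})$ and $F=\mathbb Q_p(\zeta)$, and assume that $F\subset L$. Thus $\Gamma_F=\varepsilon^{-1}(1+p^m\mathbb Z_p)$.

Let $v\in\mathcal K(V)$ be non-zero and satisfy
$$n(p^{-m})v=\zeta v,\qquad d(t)v=t^jv\quad(t\in1+p^m\mathbb Z_p).\tag{7.1}$$
We show that a lift of $v$ has a simple pole whose residue is a period of $V$ of weight $j+1$.

**7.2. Two properties of a local parameter.** In the ring $R=W(\mathcal O_{C^\flat})\otimes_{\mathbb Z_p}\mathcal O_F$, put
$$\xi=[p^{-m}]\otimes1-1\otimes\zeta.$$
We extend $\theta$ to an $\mathcal O_F$-linear surjection $R\to\mathcal O_C$. The group $\Gamma_F$ acts on $R$ through the first factor.

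**7.2.1.** *The element $\xi$ generates the kernel of $\theta:R\to\mathcal O_C$, and it is invertible in $\widetilde B\otimes_{\mathbb Q_p}F$.*

Put $\varpi=\zeta-1$. Then $R$ is $\varpi$-adically complete and $R/\varpi=\mathcal O_{C^\flat}$. The image of $\xi$ in this quotient has valuation
$$\lim_{n\to\infty}p^n\,v_p\big(\psi(p^{-m-n})-1\big)=\frac1{p^{m-1}(p-1)}=v_p(\varpi).$$
So it generates the kernel of $\mathcal O_{C^\flat}\to\mathcal O_C/\varpi$.

An element of $\ker\theta$ can therefore be written $\xi x_0+\varpi x_1$. Since $\theta(\xi)=0$ and $\mathcal O_C$ is torsion-free, $x_1\in\ker\theta$. Iteration and completeness give $\ker\theta=\xi R$.

Finally, $\xi$ has non-zero image in the residue field $C^\flat$ of the discrete valuation ring $W(C^\flat)\otimes\mathcal O_F$. It is therefore a unit of that ring.

**7.2.2.** *For $\gamma\in\Gamma_F$, we have $\gamma\xi\equiv\varepsilon(\gamma)\xi\pmod{\xi^2R}$.*

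Write $\varepsilon(\gamma)=1+p^ma$ with $a\in\mathbb Z_p$. Then
$$\gamma\xi-\xi=[p^{-m}]\big([a]-1\big).$$
We have $[1]=(\zeta+\xi)^{p^m}$, so $[1]-1\equiv p^m\zeta^{-1}\xi\pmod{\xi^2}$. The binomial series gives
$$[a]-1\equiv a\big([1]-1\big)\pmod{([1]-1)^2}.$$
Since $[p^{-m}]\equiv\zeta\pmod\xi$, we obtain $\gamma\xi-\xi\equiv p^ma\,\xi\pmod{\xi^2}$.

**7.3. The residue.**

**Lemma.** *There is a non-zero element $\vartheta(v)\in C\otimes_LV$ with the following properties.*

*(i) For $\gamma\in\Gamma_L$, we have $\gamma\,\vartheta(v)=\varepsilon(\gamma)^{j+1}\vartheta(v)$.*

*(ii) Let $u\in W(\overline{\mathbb F}_p)$ and $f\in\mathrm{End}_L(V)$. If $u\otimes f$ commutes with $H$ and fixes $v$, then it fixes $\vartheta(v)$.*

*Proof.* Lift $v$ to $z\in(\widetilde B\otimes V)^H$. By the first relation of (7.1), the element $y=\xi z$ lies in $\widetilde B^+\otimes V$. By 7.2.1,
$$(\widetilde B^+\otimes_{\mathbb Q_p}V)/\xi=C\otimes_FV.$$
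Let $\bar y$ be the image of $y$ in this quotient. It does not depend on the lift $z$.

Suppose that $\bar y=0$. Then $y=\xi y'$ with $y'\in\widetilde B^+\otimes V$. Since $\xi$ is invertible in $\widetilde B\otimes F$, we get $z=y'$, and so $v=0$. Hence $\bar y\ne0$.

Let $\gamma\in\Gamma_F$. By the second relation of (7.1),
$$\gamma z=\varepsilon(\gamma)^jz+z',\qquad z'\in\widetilde B^+\otimes V.$$
By 7.2.2, $\gamma\xi=c_\gamma\xi$ with $c_\gamma\in R$ and $\theta(c_\gamma)=\varepsilon(\gamma)$. Thus $\gamma y=c_\gamma\big(\varepsilon(\gamma)^jy+\xi z'\big)$, and
$$\gamma\bar y=\varepsilon(\gamma)^{j+1}\bar y\qquad(\gamma\in\Gamma_F).\tag{7.2}$$

Now decompose
$$C\otimes_FV=\bigoplus_\tau C\otimes_{\tau,L}V,$$
where $\tau$ runs through the $F$-embeddings of $L$ in $C$. The group $\Gamma_F$ permutes these summands transitively. Some component of $\bar y$ is non-zero, so by (7.2) all of them are non-zero.

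Let $\vartheta(v)$ be the component at the inclusion $L\subset C$. Then (i) follows from (7.2).

For (ii), we have $(u\otimes f)z-z\in\widetilde B^+\otimes V$. Multiplying by $\xi$, which commutes with $u\otimes f$, gives $(u\otimes f)\bar y=\bar y$. The operator $u\otimes f$ preserves each summand, so it fixes $\vartheta(v)$. $\square$
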